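\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Automaton groups and finite quotients of\\ complete square complex groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\VH}{\mathcal{VH}}
\newcommand{\dual}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Bondarenko and Kivva proved that if a bireversible automaton with two letters or two states generates an infinite group, then the fundamental group of its square complex is not residually finite. We give a short direct proof. Over two letters, a word in the states that exchanges the letters conjugates a certain element of infinite order to its inverse, and every normal subgroup of finite index contains such a word. The proof uses neither subgroup separability, nor endomorphisms, nor locally compact groups. The same argument, together with a parity count, gives self-contained proofs of non-residual finiteness for the six-square complex of Wise and the four-square complex of Janzen and Wise.

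\vspace{0.2cm}\textit{2020 Mathematics Subject Classification}: 20F65, 20E26, 20E08, 20M35
\end{abstract}

\section{Introduction}

Non-positive curvature does not force a group to be residually finite. This was discovered by Wise \cite{Wise:PhD} and by Burger and Mozes \cite{BM}, whose examples are fundamental groups of complete square complexes, that is, of square complexes covered by a product of two trees. Small examples of this kind remain useful: they are the source of non-residual finiteness in the simple lattices of Radu \cite{Radu} and in the $\tilde C_2$-lattices of Titz Mite and Witzel \cite{TW}.

Glasner and Mozes \cite{GM} attached a square complex $\Delta_A$ to every automaton $A$ with states $S$ and alphabet $X$. Its fundamental group is
\begin{equation}\label{eqn_presentation}
\pi_1(\Delta_A)=\langle S,X \mid sx=yt \ \mbox{ whenever } s\xrightarrow{x|y}t\rangle ,
\end{equation}
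and the complex is complete precisely when $A$ is bireversible. Let $G_A$ be the group generated by $A$. Our subject is the following theorem of Bondarenko and Kivva \cite{BK}.

{\renewcommand{\thetheorem}{\ref{thm_main}}
\begin{theorem}
If a bireversible automaton $A$ has two letters or two states and $G_A$ is infinite, then $\pi_1(\Delta_A)$ is not residually finite.
\end{theorem}
\addtocounter{theorem}{-1}}

The proof in \cite{BK} shows that $\langle S\rangle$ is not separable, constructs an endomorphism whose fixed subgroup is $\langle S\rangle$, and applies a theorem of Wise \cite{Wise:CSC} on fixed subgroups. Independently, Caprace and Wesolek \cite{CW} used locally compact groups to obtain a more general result, on lattices with nilpotent local action. The most direct earlier route that we know is the one in Caprace's survey \cite[Section~4]{Cap}; see also \cite{CKRW,Radu}. There one finds elements in the profinite closure of a vertex stabilizer and takes their commutators with elements that centralize a finite index subgroup of the stabilizer.

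We work with one finite quotient at a time and do not pass through separability. Let $X=\{0,1\}$ and $w=(01^{-1})^{n}$, where $n=(\#S)!$. The proof consists of two observations.
\begin{itemize}
\item If $G_A$ is infinite, then every normal subgroup $N$ of finite index contains a word in the states that exchanges $0$ and $1$ (Lemma~\ref{lemma_letter}).
\item Every such word conjugates $w$ to $w^{-1}$ (Lemma~\ref{lemma_inversion}).
\end{itemize}
Hence $w^2\in N$. Apart from these observations we need only that $w^2\neq1$ and, for two states, that $A$ may be replaced by its dual. Both facts are standard, and we prove them below.

Each observation has predecessors. The first is an elementary form of the principle that a separable commensurated subgroup of a finitely generated group is virtually normal \cite{CKRW}. Relations equivalent to the second occur in \cite{BK}, where they serve to verify that the endomorphism is well defined. The use of elements acting trivially on one of the two trees goes back to \cite[Proposition~2.1]{BM}. In \cite[Section~3]{TW} an element of Radu's group is shown to equal its inverse in all finite quotients, starting from Radu's commutators. The simplification here is that the two observations already prove the theorem, so that the intermediate steps can be dropped.

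The first observation also gives the separability theorem of \cite{BK} for all alphabets. The proof in \cite{BK} relies on the solution of the restricted Burnside problem; a proof that does not is also provided by \cite{CKRW}.

{\renewcommand{\thetheorem}{\ref{thm_separable}}
\begin{theorem}
Let $A$ be bireversible. If $G_A$ is infinite, then neither $\langle S\rangle$ nor $\langle X\rangle$ is separable in $\pi_1(\Delta_A)$. If $G_A$ is finite, then a subgroup of finite index in $\pi_1(\Delta_A)$ is a direct product of two free groups.
\end{theorem}
\addtocounter{theorem}{-1}}

Finally, we treat the four-square complex $\Delta_D$ of Janzen and Wise \cite{JW}. In the notation of \cite{BK},
\begin{equation}\label{eqn_D}
\pi_1(\Delta_D)=\langle a,b,x,y\mid ax=yb,\ \ ay=y^{-1}b,\ \ bx=xa^{-1},\ \ by=x^{-1}a\rangle .
\end{equation}
The next theorem is also due to Bondarenko and Kivva. Their proof takes the anti-torus of \cite{JW} as an input; another proof of the existence of this anti-torus, by means of a quotient $\mathrm{PGL}_2(11)$, was recently given by Caprace and Vast \cite{CV}. We replace the anti-torus by a computation of the signs of four permutations.

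{\renewcommand{\thetheorem}{\ref{thm_D}}
\begin{theorem}
Let $A$ be the automaton of $\Delta_D$.
\begin{enumerate}
\item The nontrivial element $a^6$ lies in every finite index subgroup of $\pi_1(\Delta_D)$.
\item $G_A\cong C_3*C_3$ and $G_{\dual A}\cong F_2$.
\end{enumerate}
\end{theorem}
\addtocounter{theorem}{-1}}

Sections~\ref{sect_automata} and~\ref{sect_complexes} fix the notation and prove the two standard facts. Theorem~\ref{thm_main} is proved in Section~\ref{subsect_main}, and nothing after that section is needed for it. The rest of Section~\ref{sect_RF} contains Theorem~\ref{thm_separable} and the six-square examples, and Section~\ref{sect_four} contains Theorem~\ref{thm_D}. No proof depends on a cited result.

\section{Automata and automaton groups}\label{sect_automata}

An \textit{automaton} $A$ consists of a finite set $S$ of states, a finite set $X$ of letters, and one arrow $s\xrightarrow{x|y}t$, with $y\in X$ and $t\in S$, for each pair $(s,x)\in S\times X$. We write $y=s(x)$ and $t=s|_x$. The states act on the set $X^*$ of words by the rule $s(xv)=y\,t(v)$.

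The automaton is \textit{invertible} if every state permutes $X$. In this case the states permute $X^*$ and generate the \textit{automaton group} $G_A$. Their inverses are described by the arrows $s^{-1}\xrightarrow{y|x}t^{-1}$. For a word $g$ over $S^{\pm1}$ and $v\in X^*$, the \textit{section} $g|_v$ is the word of the same length as $g$ defined by $(gh)|_x=g|_{h(x)}h|_x$ and $g|_{xv}=(g|_x)|_v$. It satisfies
\[
g(vu)=g(v)\,g|_v(u)\qquad\mbox{for all } u\in X^*.
\]

\begin{definition}
An automaton is \textit{bireversible} if in an arrow $s\xrightarrow{x|y}t$ any one of the pairs $(s,x)$, $(s,y)$, $(t,x)$, $(t,y)$ can be prescribed arbitrarily, and it determines the arrow.
\end{definition}

The \textit{dual} automaton $\dual A$ has states $X^{-1}$, letters $S^{-1}$, and an arrow $x^{-1}\xrightarrow{s^{-1}|t^{-1}}y^{-1}$ for each arrow $s\xrightarrow{x|y}t$ of $A$. Thus $\dual\dual A=A$, and $\dual A$ is bireversible if $A$ is. The following lemma and its proof are well known (see \cite[Proposition~2.2]{SV}).

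\begin{lemma}\label{lemma_dual}
For a bireversible automaton $A$, the groups $G_A$ and $G_{\dual A}$ are both finite or both infinite.
\end{lemma}
\begin{proof}
By symmetry, assume that $G_{\dual A}$ has finite order $m$. For $g\in S^*$ and $v\in X^*$, the word $(g|_v)^{-1}$ is the image of $g^{-1}$ under $v^{-1}$ in the action of $\dual A$. So $g$ has at most $m$ sections, and it acts on $X^*$ as a state of an automaton over $X$ with at most $m$ states. Up to renaming states there are finitely many such automata. Hence $S$ generates a finite monoid of permutations of $X^*$, which must be the whole group $G_A$.
\end{proof}

\section{Automata and square complexes}\label{sect_complexes}

A one-vertex \textit{$\VH$ complex} $\Delta$ is the presentation complex of a finite presentation with generators $S\sqcup X$ and relations of the form $sx=yt$, where $s,t\in S^{\pm1}$ and $x,y\in X^{\pm1}$. Each square has four \textit{readings}:
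\begin{equation}\label{eqn_readings}
sx=yt,\qquad tx^{-1}=y^{-1}s,\qquad s^{-1}y=xt^{-1},\qquad t^{-1}y^{-1}=x^{-1}s^{-1}.
\end{equation}
The complex is \textit{complete} if every pair in $S^{\pm1}\times X^{\pm1}$ is the left side of exactly one reading. The readings are then the arrows of a bireversible automaton $A_\Delta$ with states $S^{\pm1}$ and letters $X^{\pm1}$. Inverting both sides of the readings exchanges the roles of $S$ and $X$ and replaces $A_\Delta$ by its dual.

The complex $\Delta_A$ of an automaton $A$ is given by (\ref{eqn_presentation}). By (\ref{eqn_readings}), it is complete if $A$ is bireversible. The automata $A$ and $\dual A$ give the same relations, so $\pi_1(\Delta_{\dual A})=\pi_1(\Delta_A)$. For invertible $A$, moving letters to the left one at a time shows that
\begin{equation}\label{eqn_section}
g\cdot v=g(v)\cdot g|_v\quad\mbox{in }\pi_1(\Delta_A)
\end{equation}
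for every word $g$ over $S^{\pm1}$ and every $v\in X^*$.

The next lemma is the usual normal form theorem \cite{Wise:PhD,BM}. We denote by $F_X$ the free group on $X$.

\begin{lemma}\label{lemma_free}
Let $\Delta$ be a complete one-vertex $\VH$ complex. Then $\pi_1(\Delta)$ acts on the set $F_X$, with $X$ acting by left multiplication and $S$ acting through $A_\Delta$. The stabilizer of $1$ is $\langle S\rangle$. In particular, $X$ is a free basis of $\langle X\rangle$, and $\langle S\rangle\cap\langle X\rangle=1$. The same holds with $S$ and $X$ exchanged.
\end{lemma}
\begin{proof}
By the first two readings, a state that reads $xx^{-1}$ writes $yy^{-1}$ and returns to itself. So every state $s$ induces a map $F_X\to F_X$. By the third reading, $s^{-1}$ induces the inverse map. The rule $s(xv)=y\,t(v)$ says that the defining relations are respected. Finally, the readings allow us to write any element as $ug$ with $u\in\langle X\rangle$ and $g\in\langle S\rangle$, and this element sends $1$ to $u$.
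\end{proof}

\section{Residual finiteness of $\pi_1(\Delta_A)$}\label{sect_RF}

\subsection{Two letters or two states}\label{subsect_main}

\begin{lemma}\label{lemma_letter}
Let $A$ be an invertible automaton with $G_A$ infinite, let $\Gamma$ be $\pi_1(\Delta_A)$ or a quotient of it, and let $N\lhd\Gamma$ have finite index. Then some word $h$ over $S^{\pm1}$ represents an element of $N$ and moves a letter.
\end{lemma}
\begin{proof}
The preimage of $N$ in $F_S$ has finite index. Since $G_A$ is infinite, it contains an element $g$ acting nontrivially on $X^*$. Let $vx$, with $x\in X$, be a shortest word moved by $g$. Then $g(v)=v$, and $h=g|_v$ moves $x$. By (\ref{eqn_section}), $h=v^{-1}gv$ in $\Gamma$, so $h\in N$.
\end{proof}

\begin{lemma}\label{lemma_inversion}
Let $A$ be a bireversible automaton over $\{0,1\}$. There is $n\geq1$ such that the element $w=(01^{-1})^n$ of $\pi_1(\Delta_A)$ satisfies, for every state $s$,
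\[
sws^{-1}=\begin{cases} w &\mbox{if $s$ fixes the letters,}\\ w^{-1}&\mbox{if $s$ exchanges them.}\end{cases}
\]
\end{lemma}
\begin{proof}
Each state $t$ is entered by one arrow with input $0$ and one with input $1$:
\[
s\xrightarrow{0|y}t,\qquad s'\xrightarrow{1|z}t .
\]
By bireversibility, $y\neq z$, and $s\mapsto s'$ is a permutation of $S$. Let $n$ be its order, or any multiple of it. From $s\cdot0=y\cdot t$ and $s'\cdot 1=z\cdot t$ we get
\[
s\cdot 01^{-1}=yz^{-1}\cdot s'.
\]
Both $s$ and $s'$ send $0$ to $y$ and $1$ to $z$. So we can apply this relation $n$ times with the same $y,z$, and obtain $s\,(01^{-1})^n=(yz^{-1})^n s$.
\end{proof}

\begin{theorem}\label{thm_main}
If a bireversible automaton $A$ has two letters or two states and $G_A$ is infinite, then $\pi_1(\Delta_A)$ is not residually finite.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma_dual} we may pass to the dual if necessary and assume that $X=\{0,1\}$. Let $N$ be a normal subgroup of finite index. By Lemma~\ref{lemma_letter}, $N$ contains a word $h$ in the states and their inverses that exchanges the letters. By Lemma~\ref{lemma_inversion}, $hwh^{-1}=w^{-1}$, and therefore $w^2\in N$. The element $w^2$ does not depend on $N$, and it is nontrivial by Lemma~\ref{lemma_free}.
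\end{proof}

\subsection{Separability}

A subgroup is \textit{separable} if it is an intersection of subgroups of finite index.

\begin{theorem}\label{thm_separable}
Let $A$ be bireversible. If $G_A$ is infinite, then neither $\langle S\rangle$ nor $\langle X\rangle$ is separable in $\pi_1(\Delta_A)$. If $G_A$ is finite, then a subgroup of finite index in $\pi_1(\Delta_A)$ is a direct product of two free groups.
\end{theorem}
\begin{proof}
Let $G_A$ be infinite. By Lemma~\ref{lemma_free}, $y^{-1}x\notin\langle S\rangle$ for distinct letters $x,y$. If $\langle S\rangle$ were separable, there would be a normal subgroup $N$ of finite index such that $\langle S\rangle N$ contains none of these finitely many elements. But Lemma~\ref{lemma_letter} gives $h\in N$ with $hx=y\,h|_x$ for some $x\neq y$, and then $y^{-1}x\in\langle S\rangle N$. For $\langle X\rangle$, apply this to $\dual A$.

Let $G_A$ be finite, and let $K$ be the kernel of $\langle S\rangle=F_S\to G_A$. For $g\in K$ and $x\in X$ we have $x^{-1}gx=g|_x\in K$. Thus conjugation by $x$ maps the finite set of elements of $K$ of length at most $m$ into itself, hence onto itself, for every $m$. So $K$ is normal in $\pi_1(\Delta_A)$. The dual automaton gives in the same way a normal subgroup $K'$ of finite index in $\langle X\rangle$. Since $K\cap K'=1$, these free groups generate $K\times K'$, which has finite index in $\pi_1(\Delta_A)=\langle X\rangle\langle S\rangle$.
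\end{proof}

\subsection{Complexes with six squares}

To apply Theorem~\ref{thm_main} one must know that $G_A$ is infinite. We use the classical parity test (see, for example, \cite{Classif}). Let $g$ be a permutation of $\{0,1\}^*$ preserving lengths and prefixes, and define $g_0,g_1$ by $g(iv)=g(i)g_i(v)$. We write $g=(g_0,g_1)$ if $g$ fixes the letters, and $g=(g_0,g_1)\sigma$ otherwise. Let $\varepsilon_k(g)\in\mathbb{Z}/2\mathbb{Z}$ be the parity of the permutation induced by $g$ on $\{0,1\}^k$.

\begin{lemma}\label{lemma_parity}
We have $\varepsilon_{k+1}(g)=\varepsilon_k(g_0)+\varepsilon_k(g_1)$ for $k\geq1$. If $\varepsilon_k(g)=1$ for all $k\geq1$, then $g$ acts on each set $\{0,1\}^k$ as a single cycle.
\end{lemma}
\begin{proof}
Changing the first letter of all words of length $k+1$ is a product of $2^k$ transpositions, which gives the formula. If $g$ is a single cycle on $\{0,1\}^k$, then on $\{0,1\}^{k+1}$ it is either a single cycle or a product of two cycles of equal length. In the second case it is even.
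\end{proof}

\begin{example}
Wise's complex is $\Delta_A$ for the Aleshin automaton
\[
a=(b,b),\qquad b=(a,c)\sigma,\qquad c=(c,a)\sigma .
\]
The parities of $a,b,c$ are $0,1,1$ for every $k$, so $b$ has infinite order. The Bellaterra automaton is
\[
a=(b,b)\sigma,\qquad b=(a,c),\qquad c=(c,a).
\]
Here the parities are $1,0,0$ for $k=1$ and $0,1,1$ for $k\geq2$, so $ab$ has infinite order. Both automata are bireversible, and in both the permutation $s\mapsto s'$ of Lemma~\ref{lemma_inversion} is the transposition of $b$ and $c$. Hence, in both fundamental groups, $(01^{-1})^4$ lies in every subgroup of finite index.
\end{example}

\section{The complete square complex of Janzen and Wise}\label{sect_four}

Let $\Gamma$ be the group (\ref{eqn_D}), with $S=\{a,b\}$ and $X=\{x,y\}$. Its relations can be rewritten as
\begin{equation}\label{eqn_table}
\begin{aligned}
xa&=b^{-1}x, &\quad xa^{-1}&=bx, &\quad xb&=ay^{-1}, &\quad xb^{-1}&=a^{-1}y,\\
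ya&=by^{-1}, & ya^{-1}&=b^{-1}x^{-1}, & yb&=ax, & yb^{-1}&=a^{-1}y^{-1}.
\end{aligned}
\end{equation}
Each row permutes $S^{\pm1}$, which shows that $\Delta_D$ is complete. Put $A=A_{\Delta_D}$. The relations (\ref{eqn_table}) are the arrows of $\dual A$ leaving the states $x$ and $y$. Note that $\Gamma$ is a quotient of $\pi_1(\Delta_{\dual A})$, so Lemma~\ref{lemma_letter} is available for it.

Call a word over $S^{\pm1}$ \textit{alternating} if $a^{\pm1}$ and $b^{\pm1}$ alternate in it.

\begin{lemma}\label{lemma_alternating}
For every $k\geq1$, the group $G_{\dual A}$ acts transitively on the alternating words of length $k$. In particular, it is infinite.
\end{lemma}
\begin{proof}
Every state of $\dual A$ exchanges $\{a^{\pm1}\}$ with $\{b^{\pm1}\}$. So it exchanges the alternating words that begin with $a^{\pm1}$ and those that begin with $b^{\pm1}$. Encode a word of either kind by its sequence of exponents, writing $0$ for $+1$ and $1$ for $-1$. Then $x$ induces two permutations $x_a,x_b$ of $\{0,1\}^*$, where the subscript shows how the input begins. Define $y_a,y_b$ similarly. On words beginning with $a^{\pm1}$ the state $x^{-1}$ induces $x_b^{-1}$, and so on. Now (\ref{eqn_table}) reads
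\[
x_a=(x_b,x_b)\sigma,\qquad x_b=(y_b^{-1},y_a),\qquad y_a=(y_a^{-1},x_a^{-1}),\qquad y_b=(x_a,y_b^{-1}).
\]
By Lemma~\ref{lemma_parity}, the parities of these four permutations are $1,0,0,0$ for $k=1$ and $0,0,1,1$ for $k\geq2$. Thus $y_bx_a$ is odd for all $k$, and $yx$ permutes cyclically the $2^k$ alternating words of length $k$ that begin with $a^{\pm1}$. The state $x$ maps these words onto the remaining ones.
\end{proof}

\begin{theorem}\label{thm_D}
Let $A$ be the automaton of $\Delta_D$.
\begin{enumerate}
\item The nontrivial element $a^6$ lies in every finite index subgroup of $\pi_1(\Delta_D)$.
\item $G_A\cong C_3*C_3$ and $G_{\dual A}\cong F_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The map $z\mapsto azb^{-1}$ of $\Gamma$ sends $x\mapsto y\mapsto y^{-1}\mapsto x$. Hence $a^3z=zb^3$ for these three elements $z$. Together with $xax^{-1}=b^{-1}$, this gives
\[
xa^3x^{-1}=b^{-3},\qquad xb^3x^{-1}=a^3,\qquad ya^3y^{-1}=b^3,\qquad yb^3y^{-1}=a^3 .
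\]
Comparing with (\ref{eqn_table}), we see that
\begin{equation}\label{eqn_cubes}
hs^3h^{-1}=h(s)^3\qquad\mbox{for all } h\in\langle X\rangle,\ s\in S^{\pm1}.
\end{equation}
Let $N\lhd\Gamma$ have finite index. We may shrink $N$ so that it lies in the kernel of the homomorphism that counts the letters $x^{\pm1},y^{\pm1}$ modulo $2$. By Lemmas~\ref{lemma_alternating} and~\ref{lemma_letter}, some $h\in N\cap\langle X\rangle$ moves a letter $s\in S^{\pm1}$. As $h$ has even length, $h(s)=s^{-1}$. By (\ref{eqn_cubes}), $h$ inverts $s^3$, so $s^6\in N$. Since $a^3$ and $b^3$ are conjugate, $a^6\in N$. Finally, $a^6\neq1$ by Lemma~\ref{lemma_free}.

\medskip
2. We deduce this from transitivity, as in \cite{GM,BK}. Let $K\leq\langle S\rangle$ and $K'\leq\langle X\rangle$ be the kernels of the actions of $\Gamma$ on $F_X$ and $F_S$ from Lemma~\ref{lemma_free}. A word is determined by the group elements that its prefixes represent, so $G_A=\langle S\rangle/K$ and $G_{\dual A}=\langle X\rangle/K'$. Both groups are infinite by Lemmas~\ref{lemma_alternating} and~\ref{lemma_dual}. For $g\in K$ and $h\in\langle X\rangle$ we have $hg=g'h$ with $g'\in K$, and applying both sides to $1\in F_S$ gives $h(g)=g'$. So the subset $K\subset F_S$ is invariant under $G_{\dual A}$. Likewise, $K'\subset F_X$ is invariant under $G_A$.

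By (\ref{eqn_cubes}), $v^{-1}a^3v$ and $v^{-1}b^3v$ lie in $\langle S\rangle$ for all $v\in F_X$, so $a^3,b^3\in K$. Thus every element of $G_A$ is represented by an alternating word. If $K$ contained an alternating word of length $k\geq1$, it would contain all of them by Lemma~\ref{lemma_alternating}, and $G_A$ would be finite. Therefore $G_A\cong C_3*C_3$.

In the same way, $K'=1$ will follow once we show that $G_A$ is transitive on the elements of $F_X$ of each length $k$. (The action preserves length, since no element of $G_A$ increases it.) On the letters, $a$ and $b$ act as the $3$-cycles $(x,y,y^{-1})$ and $(y,x^{-1},y^{-1})$. This settles $k=1$ and shows that $G_A$ acts on the letters by even permutations.

Assume transitivity for some $k\geq1$. Since $G_A$ is infinite, some $g\in\langle S\rangle\setminus K$ fixes all elements of length at most $k$. Write a shortest reduced word moved by $g$ as $uvz$, where $|v|=k$ and $z$ is a letter. Then $f=u^{-1}gu\in\langle S\rangle$ fixes all elements of length at most $k$ and moves $vz$. So $v^{-1}fv\in\langle S\rangle$ moves $z$ and fixes the inverse of the last letter of $v$. Being even, it permutes the other three letters cyclically. Hence $f$ permutes cyclically the three reduced extensions of $v$ by one letter, and transitivity for $k+1$ follows.
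\end{proof}

\begin{remark}
In the proof of item 1, finiteness of the index served only to find an element of $N\cap\langle X\rangle$ of even length that acts nontrivially. By item 2, the square of any nontrivial element of $N\cap\langle X\rangle$ will do. Hence every homomorphism from $\pi_1(\Delta_D)$ to any group either kills $a^6$ or is injective on the free group $\langle x,y\rangle$.
\end{remark}

\end{document}
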